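\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\newcommand{\car}{\curvearrowright}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\title[Non-uniqueness of crossed product decompositions]{Non-uniqueness results for crossed product decompositions of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that \emph{no} free action, and \emph{no} topologically free minimal action, of an infinite finitely generated group on a compact metrizable space is $C^*$-superrigid. Its reduced crossed product always arises from a continuum of actions of the same group, no two of which are continuously orbit equivalent. If the original action is a Cantor system or a subshift, the new ones can be taken of the same kind. No amenability, nuclearity or exactness is assumed.
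\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and Notations}

An action $\G\car X$ of a countable group by homeomorphisms of a compact metrizable space has a reduced crossed product $C^*$-algebra $C(X)\rtimes_r\G$. If the action is topologically free, then $C(X)$ is a \emph{Cartan subalgebra} of it \cite{Ren08}. If it is also minimal, then the crossed product is simple.

We call two actions $\G\car X$ and $\La\car Y$ \emph{$C^*$-equivalent} if their reduced crossed products are isomorphic. We call them \emph{conjugate} if some homeomorphism $X\to Y$ is equivariant along some isomorphism $\G\to\La$. Following the terminology used for von Neumann algebras, an action is \emph{$C^*$-superrigid} if every action $C^*$-equivalent to it is conjugate to it. One may weaken this by comparing only with free, or minimal, or zero-dimensional systems. For a topologically free action the property has two parts.
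\begin{enumerate}
\item \emph{Continuous orbit equivalence superrigidity}: the inclusion $C(X)\subset C(X)\rtimes_r\G$ determines the action.
\item \emph{Uniqueness of the crossed product decomposition}: if $C(X)\rtimes_r\G=C(Y)\rtimes_r\La$, then an automorphism of this algebra carries $C(Y)$ onto $C(X)$.
\end{enumerate}

For measure preserving actions the analogues of (1) and (2) can hold together, and there are many $W^*$-superrigid actions \cite{PV10,Ioa11}. Several results suggest that the same could happen in topological dynamics. Rigidity theorems for continuous orbit equivalence were proved by Li \cite{Li18}. Li and Renault \cite{LR19} found restricted classes of actions within which the $C^*$-algebra determines the Cartan pair. Some nonamenable groups are determined by their reduced $C^*$-algebras \cite{CI18}. The uniform Roe algebra $C(\beta\G)\rtimes_r\G$ remembers the coarse geometry of $\G$ \cite{BBF+22}, and for $p\ne2$ the $L^p$-crossed product of a topologically free action remembers its continuous orbit equivalence class \cite{CGT24}.

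The evidence in the other direction comes from classification. Giordano, Putnam and Skau \cite{GPS95} showed that two minimal Cantor actions of $\Z$ are $C^*$-equivalent exactly when they are strongly orbit equivalent. These classes are very large \cite{Orm97}, and that of an odometer contains Toeplitz subshifts \cite{Sug01}. Deeley, Putnam and Strung \cite{DPS21} studied extensions of Cantor minimal $\Z$-systems which change the space but not the invariants of the crossed product. These are the results closest to ours. Classification now applies to many more actions (see \cite{Gar26}), but it requires the crossed product to be nuclear. It therefore says nothing when a nonamenable group preserves a probability measure, which is exactly where one would look for superrigidity. To our knowledge it has remained open whether a $C^*$-superrigid topologically free action of an infinite group exists.

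We show that for free actions and for topologically free minimal actions of infinite finitely generated groups the answer is negative, because (2) always fails. The only hypothesis we need is that $X$ has a \emph{free recurrent point}. By this we mean a point $x_0$ with trivial stabilizer such that $\{g\in\G\mid gx_0\in V\}$ is infinite for every neighborhood $V$ of $x_0$. When $\G$ is infinite, such a point exists in each of the following cases:
\begin{itemize}
\item the action is free (take a point of a minimal subset);
\item the action is topologically free and minimal (by Baire's theorem);
\item the action is essentially free for some invariant probability measure (by Poincar\'e recurrence).
\end{itemize}

\begin{thm*}[Theorem~\ref{main} below]
Let $\G$ be a finitely generated group acting on a compact metrizable space $X$ with a free recurrent point. Then there is a continuum of almost one-to-one extensions $Y\to X$, no two of them continuously orbit equivalent, such that
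$$C(Y)\rtimes_r\G\cong C(X)\rtimes_r\G.$$
They are free, topologically free, minimal or uniquely ergodic whenever $X$ is. If $X$ is a Cantor system or a subshift, they can be chosen to be Cantor systems or subshifts, respectively.
\end{thm*}

So none of the weakened forms of $C^*$-superrigidity mentioned above can hold either, even when $\G$ has property (T) and $X$ carries a $W^*$-superrigid invariant measure. The actions involved can differ in basic dynamical properties.

\begin{cor*}[Corollary~\ref{odometer} below]
Every free minimal equicontinuous Cantor action of a countable group is $C^*$-equivalent to a free minimal subshift.
\end{cor*}

For expansive actions on closed manifolds of dimension at least two we can also keep the manifold fixed (Theorem~\ref{manifold}). This gives, for instance, the following.

\begin{cor*}
For every $d\ge2$, the linear action $SL(d,\Z)\car\mathbb T^d$ is $C^*$-equivalent to a continuum of pairwise non-conjugate actions of $SL(d,\Z)$ by homeomorphisms of $\mathbb T^d$.
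\end{cor*}

Here is the idea of the proof. We obtain $C(Y)$ by adjoining to $C(X)$ the translates of one discontinuous function $f$. By Elliott's intertwining argument, it is enough to conjugate $f$ almost into $C(X)$ by unitaries which almost commute with $C(X)\rtimes_r\G$. Recurrence provides several far apart places on an orbit around which $X$ looks almost the same, and we design $f$ so that permuting its values at these places removes the discontinuity. A permutation does not almost commute with $\G$. However, it can be joined to the identity in the unitary group, and we undo it slowly as we move away from those places. This is a form of Berg's gradual exchange technique \cite{Ber75}; see \cite{Lor91} for an earlier dynamical use. The errors occur in mutually orthogonal blocks, so their operator norm is a maximum and not a sum. As with quasicentral approximate units \cite{Arv77}, no F{\o}lner condition is needed.

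The isomorphism theorems hold for all countable groups. Finite generation is used only to count the resulting actions up to continuous orbit equivalence and up to automorphisms of $\G$. Remark~\ref{infgen} states what we can and cannot prove without it.

\vskip 0.1in
\noindent{\bf Organization of the paper.} Section~\ref{sec:blowups} describes the extensions we use and the intertwining criterion. Section~\ref{sec:surgery} constructs the almost central unitaries. We apply them to the blow-up of a single orbit in Section~\ref{sec:orbit}, and to a zero-dimensional blow-up in Section~\ref{sec:zero}. The consequences for $C^*$-superrigidity are derived in Section~\ref{sec:applications}. The last section treats actions on manifolds.

\vskip 0.1in
\noindent{\bf Notations.} Throughout, $\G$ is a countable group, and a \emph{$\G$-space} is a nonempty compact metrizable space with an action of $\G$ by homeomorphisms. We fix a compatible metric on $X$. Two $\G$-spaces are \emph{isomorphic} if there is a $\G$-equivariant homeomorphism between them. A \emph{subshift} is a $\G$-space isomorphic to a closed invariant subset of $\Sigma^\G$ with $\Sigma$ finite.

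The canonical unitaries of the crossed product are denoted by $u_g$, so that $u_gau_g^*=a\circ g^{-1}$. If $\pi:Y\to X$ is an equivariant continuous surjection, we identify $a\in C(X)$ with $a\circ\pi$. This makes $C(X)\rtimes_r\G$ a unital subalgebra of $C(Y)\rtimes_r\G$. For an open set $U\subset Y$, we view $C_0(U)$ as the continuous functions on $Y$ which vanish off $U$. We write $M_N$ for the complex $N\times N$ matrices and $\mathcal U(N)$ for their unitary group.

\section{Blow-ups and approximate intertwining}\label{sec:blowups}

Let $X$ be a $\G$-space, let $C\subset X$ be closed and nowhere dense, and let $f:X\setminus C\to\R$ be bounded and continuous. The invariant set $X_0=X\setminus\G C$ is a dense $G_\delta$. We define the \emph{blow-up} $X_f$ to be the closure of the image of the continuous map
$$\iota:X_0\to X\times\R^\G,\qquad \iota(x)=\big(x,(f(gx))_{g\in\G}\big).$$
It is a $\G$-space under $h(x,(t_g)_g)=(hx,(t_{gh})_g)$. The first coordinate is an equivariant surjection $\pi:X_f\to X$.

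Define $\tilde f\in C(X_f)$ by $\tilde f(x,(t_g)_g)=t_e$. By continuity of $f$,
\begin{equation}\label{agree}
\tilde f(y)=f(\pi(y))\qquad\text{whenever }\pi(y)\notin C.
\end{equation}
Hence $\pi^{-1}(x)=\{\iota(x)\}$ for $x\in X_0$, so the extension is almost one-to-one. We will regard $X_0$ as a dense subset of $X_f$. By the Stone--Weierstrass theorem, $C(X_f)\rtimes_r\G$ is generated by $C(X)\rtimes_r\G$ and $\tilde f$.

\begin{lem}\label{permanence}
If $X$ is free, topologically free, minimal, or without isolated points, then so is $X_f$. If $C$ is null for every invariant probability measure on $X$, then $\pi$ induces a bijection between the invariant probability measures of $X_f$ and those of $X$, and it is a measure space isomorphism for each of them.
\end{lem}

\begin{proof}
Freeness passes to every extension. If the points with trivial stabilizer are residual in $X$, then they meet $X_0$ in a dense subset of $X_0$, and hence of $X_f$. If $X$ is minimal, then a nonempty closed invariant subset of $X_f$ maps onto $X$. It thus contains the dense set $X_0$. An isolated point of $X_f$ lies in $X_0$ and is isolated there, so it is isolated in $X$. The last statement holds because $\pi$ is a Borel bijection over $X_0$, which is conull for all invariant measures.
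\end{proof}

Our isomorphisms will come from the following one-sided form of Elliott's intertwining argument.

\begin{prop}[Proposition 2.3.5 in \cite{Ror02}]\label{elliott}
Let $A\subset B$ be a unital inclusion of separable $C^*$-algebras. Suppose that there are unitaries $v_n\in B$ such that $\|v_na-av_n\|\to0$ for all $a\in A$ and $\dist(v_nbv_n^*,A)\to0$ for all $b\in B$. Then $A\cong B$.
\end{prop}

\begin{cor}\label{criterion}
Suppose that for all finite sets $S\subset\G$, $F\subset C(X)$ and all $\e>0$ there are a unitary $v\in C(X_f)\rtimes_r\G$ and a function $f'\in C(X)$ such that
$$\max_{s\in S}\|u_svu_s^*-v\|\le\e,\qquad\max_{a\in F}\|vav^*-a\|\le\e,\qquad\|v\tilde fv^*-f'\|\le\e.$$
Then $C(X_f)\rtimes_r\G\cong C(X)\rtimes_r\G$.
\end{cor}

\begin{proof}
Put $A=C(X)\rtimes_r\G$ and $B=C(X_f)\rtimes_r\G$. By separability there are unitaries $v_n\in B$ which asymptotically commute with $A$ and satisfy $\dist(v_n\tilde fv_n^*,A)\to0$. The elements $b\in B$ with $\dist(v_nbv_n^*,A)\to0$ form a $C^*$-subalgebra. It contains $A$ and $\tilde f$, so it equals $B$, and Proposition~\ref{elliott} applies.
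\end{proof}

\section{A surgery lemma}\label{sec:surgery}

In this section we construct the unitaries required in Corollary~\ref{criterion}. We first fix slowly varying functions on $\G$.

Let $S\subset\G$ be a finite symmetric set containing $e$, let $E\subset\G$ be finite and nonempty, and let $L\ge1$ be an integer. Put $\ell(g)=\inf\{n\ge0\mid g\in S^nE\}\in[0,\infty]$. The \emph{cutoff associated with $(S,E,L)$} is the pair $(\chi,K)$ given by
$$\chi(g)=\max\{0,1-\ell(g)/L\},\qquad K=S^LE.$$
The set $K$ is finite and contains $E$, and $\chi=1$ on $E$. For $s\in S$ and $g\in\G$ we have
\begin{equation}\label{cutoff}
|\chi(sg)-\chi(g)|\le1/L,\qquad\text{and}\qquad\chi(g)\ne0\ \Rightarrow\ g,sg\in K.
\end{equation}

{\bf Notation.} Let $Y$ be a $\G$-space, $K\subset\G$ a finite set, and $h_1,\dots,h_N\in\G$. Let $U\subset Y$ be an open set such that
\begin{equation}\label{disjoint}
\text{the sets }gh_jU,\text{ for }g\in K\text{ and }1\le j\le N,\text{ are pairwise disjoint.}
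\end{equation}
For $a\in C(Y)$, $g\in K$ and $y\in U$ we write
$$a[g,y]=\diag\big(a(gh_1y),\dots,a(gh_Ny)\big)\in M_N.$$

\begin{lem}\label{surgery}
With the notation above, let $W_g:U\to\mathcal U(N)$, for $g\in\G$, be functions such that $W_g-1\in C_0(U,M_N)$ for all $g$ and $W_g=1$ for $g\notin K$. Then there is a unitary $v\in C(Y)\rtimes_r\G$ with the following properties.
\begin{enumerate}
\item If $s\in\G$ satisfies $sg\in K$ whenever $W_g\ne1$, then
$$\|u_svu_s^*-v\|\le\sup_{g\in\G}\|W_{sg}-W_g\|_\infty.$$
\item If $a,b\in C(Y)$ agree outside the union of the sets in \eqref{disjoint}, then
$$\|vav^*-b\|\le\sup_{g\in K,\ y\in U}\big\|W_g(y)\,a[g,y]\,W_g(y)^*-b[g,y]\big\|.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal D=\bigoplus_{g\in K}C_0(U,M_N)$. For $T=(T_g)_g\in\mathcal D$, with matrix entries $T_g^{ij}\in C_0(U)$, put
$$\theta(T)=\sum_{g\in K}\sum_{i,j=1}^Nu_{gh_i}\,T_g^{ij}\,u_{gh_j}^*.$$
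If $pU\cap qU=\emptyset$, then $C_0(U)u_p^*u_qC_0(U)=0$. So \eqref{disjoint} shows that $\theta$ is a $*$-homomorphism, and in particular it is contractive. Write $W=(W_g)_{g\in K}$. Then $v=1+\theta(W-1)$ is a unitary.

For $s$ as in (1), conjugation by $u_s$ moves the block indexed by $g$ to the block indexed by $sg$. Therefore
$$u_svu_s^*-v=\theta\big((W_{s^{-1}g}-W_g)_{g\in K}\big),$$
which proves (1).

For (2), let $\hat a$ denote the bounded function $(g,y)\mapsto a[g,y]$, which is a multiplier of $\mathcal D$. Since $au_p=u_p(a\circ p)$, we have $a\theta(T)=\theta(\hat aT)$ and $\theta(T)a=\theta(T\hat a)$. Hence
$$va-av=\theta(W\hat a-\hat aW).$$
The sets in \eqref{disjoint} are open and disjoint, so $a-b$ vanishes on the boundary of each of them. Thus $\hat a-\hat b\in\mathcal D$ and $a-b=\theta(\hat a-\hat b)$. It follows that $(a-b)v=\theta((\hat a-\hat b)W)$. Adding the two identities gives
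$$va-bv=\theta(W\hat a-\hat bW),$$
and (2) follows because $v$ and $W$ are unitary.
\end{proof}

We will use repeatedly that if $a[g,y]=b[g,y]$ is within $\e$ of a scalar matrix, then the corresponding term in (2) is at most $2\e$.

\section{Blowing up an orbit}\label{sec:orbit}

We now replace each point of one orbit by an arc and show that the crossed product does not change. Extensions with arcs as fibers go back to Floyd \cite{Flo49}. The first lemma says that a diagonal matrix with almost dense spectrum absorbs one more eigenvalue, continuously in that eigenvalue.

\begin{lem}\label{matrix}
Let $N\ge1$, put $c_j=-1+2j/N$ for $0\le j\le N$, and let $D(t)=\diag(t,c_1,\dots,c_N)$. There is a continuous map $\Omega:[-1,1]\to\mathcal U(N+1)$ such that
$$\|\Omega(t)D(t)\Omega(t)^*-D(-1)\|\le4/N\qquad\text{for all }t\in[-1,1].$$
\end{lem}

\begin{proof}
Let $e_0,\dots,e_N$ be the standard basis. Let $P_k$ be the permutation matrix which sends $e_0$ to $e_k$, sends $e_j$ to $e_{j-1}$ for $1\le j\le k$, and fixes the other basis vectors. Then $P_{k+1}=\tau_kP_k$, where $\tau_k$ exchanges $e_k$ and $e_{k+1}$.

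For $0\le k<N$, choose a continuous path $R_k(t)$, $t\in[c_k,c_{k+1}]$, from $1$ to $\tau_k$, consisting of unitaries which fix $e_j$ for $j\ne k,k+1$. Setting $\Omega(t)=R_k(t)P_k$ on $[c_k,c_{k+1}]$ defines a continuous map. For $t$ in this interval,
$$P_kD(t)P_k^*=\diag(c_1,\dots,c_k,t,c_{k+1},\dots,c_N)$$
is within $2/N$ of $D(-1)=\diag(c_0,\dots,c_N)$. On the span of $e_k$ and $e_{k+1}$, the matrix $D(-1)$ is within $1/N$ of a scalar. So $\|R_k(t)D(-1)R_k(t)^*-D(-1)\|\le2/N$, and the estimate follows.
\end{proof}

A free recurrent point is not isolated, so we may take $C=\{x_0\}$ in Section~\ref{sec:blowups}. The orbit of $x_0$ is infinite, so $C$ is null for all invariant probability measures.

\begin{thm}\label{interval}
Let $x_0$ be a free recurrent point of a $\G$-space $X$, and let $f:X\setminus\{x_0\}\to[-1,1]$ be continuous. Assume that for every neighborhood $O$ of $x_0$, the set $\{f(hx_0)\mid h\ne e,\ hx_0\in O\}$ is dense in $[-1,1]$. Then $C(X_f)\rtimes_r\G\cong C(X)\rtimes_r\G$.
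\end{thm}

\begin{proof}
Fix $S$, $F$ and $\e$ as in Corollary~\ref{criterion}. We may assume that $S$ is symmetric and contains $e$. Take $N\ge8/\e$, and let $c_j$, $D$ and $\Omega$ be as in Lemma~\ref{matrix}. Choose $L$ such that $\|\Omega(t)-\Omega(t')\|\le\e$ whenever $|t-t'|\le1/L$. Let $(\chi,K)$ be the cutoff associated with $(S,\{e\},L)$.

The points $gx_0$ are distinct, and $f$ is continuous at $gx_0$ for $g\ne e$. So there is an open neighborhood $O$ of $x_0$ such that:
\begin{itemize}
\item the sets $gO$, $g\in K$, are pairwise disjoint;
\item every $a\in F$ varies by at most $\e$ on $gO$, for each $g\in K$;
\item $f$ varies by at most $\e$ on $gO$, for each $g\in K\setminus\{e\}$.
\end{itemize}
Put $h_0=e$. By hypothesis there are distinct $h_1,\dots,h_N\in\G\setminus\{e\}$ with $h_jx_0\in O$ and $|f(h_jx_0)-c_j|<\e$. Choose an open neighborhood $V$ of $x_0$ such that $h_0V,\dots,h_NV$ are pairwise disjoint subsets of $O$, and $|f-c_j|<\e$ on $h_jV$ for $1\le j\le N$. Then $U=\pi^{-1}(V)$ satisfies \eqref{disjoint} for the $N+1$ elements $h_0,\dots,h_N$.

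Let $\eta:X\to[0,1]$ be continuous, equal to $1$ near $x_0$ and equal to $0$ off $V$. The function $f'=(1-\eta)f$ extends continuously to $X$. As an element of $C(X_f)$ it equals $(1-\eta)\tilde f$, so it agrees with $\tilde f$ off $U$. For $g\in\G$ and $y\in U$ define
$$W_g(y)=\Omega\Big(\big(1-\chi(g)\eta(y)\big)\tilde f(y)\Big)^*\,\Omega\big(\tilde f(y)\big).$$
This formula is continuous on all of $X_f$ and gives $1$ wherever $\chi(g)\eta(y)=0$. Hence Lemma~\ref{surgery} applies and gives a unitary $v$.

By \eqref{cutoff} and the choice of $L$, we have $\|u_svu_s^*-v\|\le\e$ for $s\in S$. For $g\in K$ and $y\in U$, all the points $\pi(gh_jy)$ lie in $gO$. So $a[g,y]$ is within $\e$ of a scalar for $a\in F$, and $\|vav^*-a\|\le2\e$.

It remains to apply Lemma~\ref{surgery}(2) to $\tilde f$ and $f'$. For $g\ne e$, \eqref{agree} shows that $\tilde f[g,y]=f'[g,y]$ is within $\e$ of a scalar, so these terms are at most $2\e$. For $g=e$, write $t=\tilde f(y)$ and $t'=f'(y)$. Then
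$$\|\tilde f[e,y]-D(t)\|\le\e,\qquad\|f'[e,y]-D(t')\|\le\e,\qquad W_e(y)=\Omega(t')^*\Omega(t).$$
Applying Lemma~\ref{matrix} at $t$ and at $t'$ gives $\|W_e(y)D(t)W_e(y)^*-D(t')\|\le8/N\le\e$. Altogether $\|v\tilde fv^*-f'\|\le3\e$. Since $\e$ was arbitrary, Corollary~\ref{criterion} completes the proof.
\end{proof}

Next we show that there are many such blow-ups. Some care is needed, because an isomorphism between two of them need not respect the maps to $X$.

Let $\mathcal P$ be the set of sequences $\alpha=(\alpha_n)_{n\ge1}$ whose odd terms belong to $\{-1,1\}$ and whose even terms form one fixed enumeration of $\mathbb Q\cap[-1,1]$. It has the cardinality of the continuum.

\begin{prop}\label{many}
Let $x_0$ be a free recurrent point of a $\G$-space $X$. There are functions $f_\alpha$, $\alpha\in\mathcal P$, satisfying the hypothesis of Theorem~\ref{interval}, such that each $\G$-space is isomorphic to $X_{f_\alpha}$ for at most countably many $\alpha$.
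\end{prop}

\begin{proof}
Choose $g_n\in\G\setminus\{e\}$ such that the distances $r_n$ from $g_nx_0$ to $x_0$ satisfy $r_{n+1}<r_n/3$. Let $O_n$ be the open ball of radius $r_n/2$ around $g_nx_0$. These balls are pairwise disjoint and accumulate only at $x_0$. Choose continuous functions $b_n:X\to[0,1]$ with $b_n(g_nx_0)=1$ which vanish off $O_n\cap g_ng_{n+2}^{-1}O_{n+2}$, and put
$$f_\alpha=\sum_{n\ge1}\alpha_nb_n.$$
This function is continuous off $x_0$ and $f_\alpha(g_nx_0)=\alpha_n$. So it satisfies the hypothesis of Theorem~\ref{interval}.

We claim that for every odd $n$ and every $x\in X_0$ the following holds.
\begin{equation}\label{chain}
\parbox{0.82\textwidth}{If $b_1(g_1x)>0$ and $f_\alpha(g_mx)\ne0$ for all odd $m\le n$, then $f_\alpha(g_nx)$ has the sign of $\alpha_n$.}
\end{equation}
Indeed, suppose that $m<n$ is odd and $b_m(g_mx)>0$. Then $g_{m+2}x\in O_{m+2}$, and on this set $f_\alpha=\alpha_{m+2}b_{m+2}$. Since $f_\alpha(g_{m+2}x)\ne0$, we get $b_{m+2}(g_{m+2}x)>0$. By induction $b_n(g_nx)>0$, which gives \eqref{chain}.

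Now let $Y$ be a $\G$-space. For each $\alpha$ such that $X_{f_\alpha}$ is isomorphic to $Y$, fix an isomorphism and use it to transport $(b_1,\tilde f_\alpha)$ to a pair $(p_\alpha,q_\alpha)$ of real functions in $C(Y)$. Since $C(Y)$ is separable, it suffices to show that
$$\max\{\|p_\alpha-p_\beta\|,\|q_\alpha-q_\beta\|\}\ge1\qquad\text{for }\alpha\ne\beta.$$

Suppose not, and take an odd $n$ with $\alpha_n\ne\beta_n$. Let $y\in Y$ correspond to a point of $X_{f_\beta}$ lying over $x_0$. Then $p_\beta(g_1y)=1$ and $q_\beta(g_my)=\beta_m$ for all $m$. Hence $p_\alpha(g_1y)>0$ and $\beta_mq_\alpha(g_my)>0$ for all odd $m\le n$. These are finitely many open conditions, so they also hold at some point of the dense subset $X_0$ of $X_{f_\alpha}$. This contradicts \eqref{chain}.
\end{proof}

\section{Zero-dimensional blow-ups}\label{sec:zero}

The spaces constructed in the previous section contain arcs, so they leave open the possibility of superrigidity among Cantor systems or among subshifts. To exclude it we use a function $f$ with finitely many values, which is discontinuous on a larger set. Its values are arranged in nested clusters. Each cluster can be in six states, and these states are permutations of one another. For $\G=\Z$, this resembles the constructions of Toeplitz flows from Bratteli diagrams, as in \cite{Sug01}.

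Throughout this section, $X$ is a zero-dimensional $\G$-space with a free recurrent point $x_0$. Fix finite symmetric sets $\{e\}\subset S_0\subset S_1\subset\cdots$ with union $\G$.

\vskip 0.05in
{\bf The clusters.} We recursively choose finite sets $E_k\subset\G$, clopen neighborhoods $V_k$ of $x_0$, and elements $h_{k+1,1},\dots,h_{k+1,4}\in\G$, for $k\ge0$. Start with $E_0=\{e\}$. Given $E_k$, let $(\chi_k,K_k)$ be the cutoff associated with $(S_k,E_k,k+1)$. Take $V_k$ so small that the following hold.
\begin{enumerate}
\item[(a)] The sets $gV_k$, $g\in K_k$, are pairwise disjoint and have diameter at most $1/(k+1)$.
\item[(b)] If $k\ge1$, the four sets $h_{k,j}V_k$ are pairwise disjoint, and their union is a proper subset of $V_{k-1}$.
\item[(c)] For $g\in K_k$, $l<k$ and $g'\in E_l$, the set $gV_k$ is either contained in $g'V_l$ or disjoint from it.
\item[(d)] The set $V_k$ has $2^k|E_k|$ pairwise disjoint translates.
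\end{enumerate}
Then use recurrence to choose four distinct elements $h_{k+1,j}$ with $h_{k+1,j}x_0\in V_k$, and put
$$E_{k+1}=\{gh_{k+1,j}\mid g\in E_k,\ 1\le j\le4\}.$$
Conditions (a)--(d) hold for all sufficiently small $V_k$, because $x_0$ has trivial stabilizer and the earlier sets $V_l$ are clopen and infinite. By (a), each $g\in E_k$ has a unique expression $g=h_{1,j_1}\cdots h_{k,j_k}$.

The clopen sets $C_k=E_kV_k$ decrease, and we put $C=\bigcap_kC_k$. By (a) and (b), each set $gV_k$ with $g\in E_k$ has diameter at most $1/(k+1)$ and contains a point outside $C_{k+1}$. So $C$ is nowhere dense. By (d), $\mu(C_k)\le2^{-k}$ for every invariant probability measure $\mu$, and so $\mu(C)=0$.

\vskip 0.05in
{\bf The states.} Let $\Sigma=\{1,\dots,6\}$. Fix a bijection
$$i\mapsto\zeta(i)=(\zeta_1(i),\zeta_2(i),\zeta_3(i),\zeta_4(i))$$
from $\Sigma$ onto the six words which consist of the letter $4$ followed by a permutation of $1,2,3$. For $g=h_{1,j_1}\cdots h_{k,j_k}\in E_k$ put $\zeta^k_g=\zeta_{j_1}\circ\cdots\circ\zeta_{j_k}:\Sigma\to\Sigma$, with $\zeta_e^0$ the identity. By induction on $k$, the map $i\mapsto(\zeta^k_g(i))_{g\in E_k}$ is injective.

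For a sequence $\alpha=(\alpha_k)_{k\ge0}$ in $\{5,6\}$, define a locally constant function $f=f_\alpha$ on $X\setminus C$ by
$$f(x)=\begin{cases}0&\text{if }x\notin V_0,\\ \zeta_g^k(\alpha_k)&\text{if }x\in gV_k\setminus C_{k+1},\ g\in E_k,\ k\ge0.\end{cases}$$
Write $Y_\alpha=X_f\subset X\times\{0,\dots,6\}^\G$ and $U_k=\pi^{-1}(V_k)$.

\begin{lem}\label{states}
For every $k\ge0$ there is a unique continuous map $\sigma_k:U_k\to\Sigma$ such that
\begin{equation}\label{state}
\tilde f(gy)=\zeta_g^k(\sigma_k(y))\qquad\text{for all }g\in E_k,\ y\in U_k.
\end{equation}
Moreover, $\sigma_k(h_{k+1,j}y)=\zeta_j(\sigma_{k+1}(y))$ for $y\in U_{k+1}$, and $\sigma_k=\alpha_k$ on the nonempty set $U_k\setminus\bigcup_jh_{k+1,j}U_{k+1}$.
\end{lem}

\begin{proof}
Let $x\in V_k\cap X_0$. Consider the expressions $x=h_{k+1,j_{k+1}}\cdots h_{m,j_m}x'$ with $m\ge k$ and $x'\in V_m$. Such an expression implies $E_kx\subset C_m$. Since $x\in X_0$, there is one with $m$ largest. For this expression, $x'$ lies in none of the sets $h_{m+1,j}V_{m+1}$. By (a), for each $g\in E_k$ the point $gx$ then lies outside $C_{m+1}$, so
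$$f(gx)=\zeta_g^k\big(\zeta_{j_{k+1}}\circ\cdots\circ\zeta_{j_m}(\alpha_m)\big).$$
Thus the continuous map $y\mapsto(\tilde f(gy))_{g\in E_k}$ sends a dense subset of $U_k$, and hence all of $U_k$, into the set of six distinct words $(\zeta^k_g(i))_{g\in E_k}$. This gives the existence, uniqueness and continuity of $\sigma_k$. The remaining formulas follow from uniqueness, the definition of $f$ and \eqref{agree}. The last set is nonempty by (b).
\end{proof}

\begin{thm}\label{zero}
For every $\alpha$ we have $C(Y_\alpha)\rtimes_r\G\cong C(X)\rtimes_r\G$.
\end{thm}

\begin{proof}
Each word $\zeta(i)$ is a rearrangement of $\zeta(1)$. So there is a permutation matrix $P_i\in\mathcal U(4)$ such that
\begin{equation}\label{perm}
P_i\,\diag\big(\varphi(\zeta_j(i))\big)_{j=1}^4\,P_i^*=\diag\big(\varphi(\zeta_j(1))\big)_{j=1}^4\qquad\text{for every }\varphi:\Sigma\to\R.
\end{equation}
Fix continuous paths $\Omega_i:[0,1]\to\mathcal U(4)$ with $\Omega_i(0)=1$ and $\Omega_i(1)=P_i$.

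For $k\ge0$, take $K=K_k$, $h_j=h_{k+1,j}$ and $U=U_{k+1}$. These satisfy \eqref{disjoint} by (a) and (b). Since $U$ is clopen, Lemma~\ref{surgery} applies to
$$W_g(y)=\Omega_{\sigma_{k+1}(y)}(\chi_k(g))$$
and gives a unitary $v_k$.

The six paths $\Omega_i$ are uniformly continuous and do not depend on $k$. So \eqref{cutoff} gives $\|u_sv_ku_s^*-v_k\|\to0$ for every $s\in\G$. For $g\in K_k$ and $y\in U$, the four points $\pi(gh_jy)$ lie in $gV_k$, which has diameter at most $1/(k+1)$. So $\|v_kav_k^*-a\|\to0$ for every $a\in C(X)$.

Let $f'_k\in C(X)$ be equal to $f$ off $C_{k+1}$, and equal to the constant $\zeta_g^{k+1}(1)$ on $gV_{k+1}$ for each $g\in E_{k+1}$. We show that
$$v_k\tilde fv_k^*=f_k'.$$
The functions $\tilde f$ and $f_k'$ agree off $\pi^{-1}(C_{k+1})$, which is the union of the sets $gh_jU$ with $g\in E_k$. So Lemma~\ref{surgery}(2) applies, and we check that every term in it vanishes.

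If $g\in K_k\setminus E_k$, then $gV_k$ is disjoint from $C_k$ by (a). Off $C_k$, the value of $f$ at a point depends only on which of the sets $g'V_l$, with $l<k$ and $g'\in E_l$, contain that point. By (c), $f$ is therefore constant on $gV_k$. Hence $\tilde f[g,y]=f'_k[g,y]$ is a scalar matrix, and the term vanishes.

If $g\in E_k$, put $i=\sigma_{k+1}(y)$. Then $\chi_k(g)=1$, so $W_g(y)=P_i$. By \eqref{state},
$$\tilde f[g,y]=\diag\big(\zeta_g^k(\zeta_j(i))\big)_{j=1}^4,\qquad f_k'[g,y]=\diag\big(\zeta_g^k(\zeta_j(1))\big)_{j=1}^4.$$
This term vanishes by \eqref{perm}. The theorem now follows from Corollary~\ref{criterion}.
\end{proof}

The letter $4$ serves as a marker, which allows us to recognize the clusters without knowing the $X$-coordinate. Let $z:Y_\alpha\to\{0,\dots,6\}^\G$ be the second coordinate, and let $Z_\alpha=z(Y_\alpha)$.

\begin{prop}\label{recognize}
For every $k$, the point $z(y)$ determines whether $y\in U_k$. The subshifts $Z_\alpha$ are pairwise distinct subsets of $\{0,\dots,6\}^\G$. Consequently, each $\G$-space is isomorphic to $Y_\alpha$ for at most countably many $\alpha$.
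\end{prop}

\begin{proof}
We show by induction that membership in $U_k$, and the value of $\sigma_k$, can be read from $z(y)$ by a rule which does not depend on $\alpha$. We have $y\in U_0$ if and only if $\tilde f(y)\ne0$. For $y\in U_k$, the value $\sigma_k(y)$ is determined by \eqref{state}. Finally, $\alpha_k\ne4$, and the letter $4$ occurs in each word $\zeta(i)$ exactly at the first position. So Lemma~\ref{states} gives
$$y\in U_{k+1}\iff h_{k+1,1}y\in U_k\ \text{ and }\ \sigma_k(h_{k+1,1}y)=4.$$
Since $z$ is equivariant, this completes the induction.

It follows that the set $Z_\alpha$ determines the range of $\sigma_k$. By Lemma~\ref{states}, this range meets $\{5,6\}$ exactly in $\alpha_k$. Hence $Z_\alpha$ determines $\alpha$.

An equivariant continuous map from a $\G$-space $Y$ to $\{0,\dots,6\}^\G$ is determined by its coordinate at $e$. There are only countably many such maps, because $Y$ has only countably many clopen sets. This proves the last statement.
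\end{proof}

\section{Applications to $C^*$-superrigidity}\label{sec:applications}

Two $\G$-spaces $Y'$ and $Y$ are \emph{continuously orbit equivalent} if there are a homeomorphism $\phi:Y'\to Y$ and a continuous map $c:\G\times Y'\to\G$ with $\phi(gy)=c(g,y)\phi(y)$, and a similar map for $\phi^{-1}$. Conjugate actions are continuously orbit equivalent. For topologically free actions, continuous orbit equivalence holds if and only if some isomorphism of the reduced crossed products carries $C(Y')$ onto $C(Y)$ \cite{Ren08,Li18}.

\begin{lem}\label{countable}
If $\G$ is finitely generated, then every continuous orbit equivalence class of $\G$-spaces contains at most countably many isomorphism classes.
\end{lem}

\begin{proof}
Fix $Y$, and let $Y'$, $\phi$ and $c$ be as above. Transport the action on $Y'$ to $Y$ by $\phi$. Then $s\in\G$ acts by $y\mapsto c(s,\phi^{-1}(y))y$. So the transported action is determined by finitely many continuous maps $Y\to\G$, one for each generator. There are only countably many such maps.
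\end{proof}

\begin{thm}\label{main}
Let $\G$ be finitely generated, and let $X$ be a $\G$-space with a free recurrent point. There is a continuum of almost one-to-one extensions $Y\to X$ with the following properties.
\begin{enumerate}
\item $C(Y)\rtimes_r\G\cong C(X)\rtimes_r\G$.
\item No two of them are continuously orbit equivalent, and none is continuously orbit equivalent to $X$.
\item Each $Y$ is free, topologically free, minimal or uniquely ergodic whenever $X$ is. The map $Y\to X$ is a measure space isomorphism for every invariant probability measure.
\item If $X$ is zero-dimensional, a Cantor set, or a subshift, then so is each $Y$.
\end{enumerate}
In particular, $\G\car X$ is not $C^*$-superrigid.
\end{thm}

\begin{proof}
If $X$ is zero-dimensional, take the family of Section~\ref{sec:zero}. Otherwise take the family of Proposition~\ref{many}. Then (1) is Theorem~\ref{zero} or Theorem~\ref{interval}, and (3) is Lemma~\ref{permanence}. Statement (4) follows from the inclusion $Y_\alpha\subset X\times\{0,\dots,6\}^\G$ and Lemma~\ref{permanence}.

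By Lemma~\ref{countable} and Proposition~\ref{recognize} or \ref{many}, each continuous orbit equivalence class occurs for at most countably many parameters $\alpha$. So a continuum of classes occur. We discard the class of $X$ and keep one representative of each of the others.
\end{proof}

\begin{cor}
Let $\G\car X$ be a topologically free minimal action of an infinite finitely generated group on the Cantor set. Then the simple $C^*$-algebra $A=C(X)\rtimes_r\G$ has a continuum of decompositions $A=C(Y)\rtimes_r\G$, with $\G\car Y$ a topologically free minimal Cantor action, such that no two of the subalgebras $C(Y)$ are conjugate by an automorphism of $A$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{main} with the characterization of continuous orbit equivalence recalled above.
\end{proof}

\begin{cor}\label{odometer}
Let $\G\car X$ be a free minimal equicontinuous action of a countable group on the Cantor set. Then $\G\car X$ is $C^*$-equivalent to a free minimal subshift over $\G$.
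\end{cor}

\begin{proof}
By Theorem~\ref{zero} and Lemma~\ref{permanence}, it suffices to show that $z:Y_\alpha\to Z_\alpha$ is injective. We may assume that the metric on $X$ is invariant. Suppose that $z(y)=z(y')$. Given $k$, minimality provides $g\in\G$ with $gy\in U_k$. Proposition~\ref{recognize} then gives $gy'\in U_k$. So the distance between $\pi(y)$ and $\pi(y')$ is at most $1/(k+1)$. As $k$ is arbitrary, $\pi(y)=\pi(y')$, and hence $y=y'$.
\end{proof}

\begin{rem}
In general one cannot change the measurable dynamics in Theorem~\ref{main}. Let $\G\car X$ be free, with an ergodic invariant probability measure $\mu$ for which it is $W^*$-superrigid, and let $\La\car Y$ be a free action which is $C^*$-equivalent to it. By freeness, the trace defined by $\mu$ comes from an invariant measure $\nu$ on $Y$. Passing to weak closures gives $L^\infty(X,\mu)\rtimes\G\cong L^\infty(Y,\nu)\rtimes\La$. So $\La\cong\G$ and the two actions are measurably conjugate. In this situation the $C^*$-algebra remembers the group and the measure preserving action, but not the topological one.
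\end{rem}

\begin{rem}\label{infgen}
Suppose that $\G$ is not finitely generated. Sections~\ref{sec:orbit} and \ref{sec:zero} still give a continuum of non-isomorphic $\G$-spaces which are $C^*$-equivalent to $X$. This rules out $C^*$-superrigidity when $\operatorname{Aut}(\G)$ is countable. It is also ruled out when $X$ contains no arc, for instance for all Cantor systems with a free recurrent point, since the fiber over $x_0$ in Theorem~\ref{interval} is an arc. If $\operatorname{Aut}(\G)$ is uncountable and $X$ contains arcs, we have not excluded that all our examples are conjugate to $X$ through automorphisms of $\G$.
\end{rem}

\section{Actions on manifolds}\label{sec:manifolds}

On a manifold, the function in Theorem~\ref{interval} can be chosen so that the blow-up is again the same manifold. The construction is of Denjoy--Rees type \cite{Ree81}. We use the following theorem of Brown \cite{Bro60}: if each bonding map in an inverse sequence of compact metric spaces is a uniform limit of homeomorphisms, then the inverse limit is homeomorphic to the spaces in the sequence.

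\begin{thm}\label{manifold}
Let $\G$ be a finitely generated group acting expansively on a closed manifold $X$ of dimension $d\ge2$, with a free recurrent point. Then there is a continuum of extensions $Y\to X$ satisfying {\rm(1)--(3)} of Theorem~\ref{main}, with each $Y$ homeomorphic to $X$.
\end{thm}

\begin{proof}
Identify a neighborhood of a free recurrent point $x_0$ with $\R^d$, so that $x_0=0$. Choose orbit points $w_n=g_nx_0$ with $1>|w_1|>|w_2|>\cdots$ and $w_n\to0$.

Let $\alpha\in\mathcal P$. The group $SO(d)$ is path connected and acts transitively on the unit sphere. So there is a continuous map $R:(0,\infty)\to SO(d)$ such that $R(|w_n|)w_n$ has first coordinate $\alpha_n|w_n|$ for all $n$. The map $w\mapsto\xi=R(|w|)w$, with $0\mapsto0$, is a homeomorphism of $\R^d$, and we use $\xi$ as a new chart. Let $f=f_\alpha:X\setminus\{x_0\}\to[-1,1]$ be a continuous function equal to $\xi_1/|\xi|$ for $0<|\xi|\le1$. Then $f(g_nx_0)=\alpha_n$, so Theorem~\ref{interval} and Lemma~\ref{permanence} give (1) and (3).

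We next show that $X_f$ is homeomorphic to $X$. Enumerate $\G$, and let $Y_n$ be the image of $X_f$ under the projection which keeps the $X$-coordinate and the first $n$ coordinates of $\R^\G$. Then $Y_0=X$ and $X_f=\varprojlim Y_n$. Let $g$ be the $(n+1)$-st element of $\G$. Near $g^{-1}x_0$, the first $n$ translates of $f$ are continuous. So the bonding map $Y_{n+1}\to Y_n$ is injective except over $g^{-1}x_0$, and near that point it is a copy of the projection of
$$G=\{(r\omega,\omega_1)\mid r\ge0,\ \omega\in S^{d-1}\}\subset\R^d\times[-1,1]$$
onto $\R^d$. For $\delta>0$ put $\rho(r)=\max\{0,\delta-r/2\}$, and define $\Phi_\delta:G\to\R^d$ by
$$\Phi_\delta(\xi,t)=\xi+(\rho(|\xi|)t,0,\dots,0).$$
It maps the part of $G$ where $r=0$ bijectively onto the segment $[-\delta,\delta]\times\{0\}$. For each $r>0$, it maps the part where $|\xi|=r$ bijectively onto the ellipsoid with semi-axes $r+\rho(r),r,\dots,r$. All the semi-axes are continuous and strictly increasing in $r$, so these ellipsoids partition the complement of the segment. Thus $\Phi_\delta$ is a proper continuous bijection, and hence a homeomorphism. It equals the projection where $|\xi|\ge2\delta$, and is within $\delta$ of it everywhere. Therefore every bonding map is a uniform limit of homeomorphisms, and Brown's theorem applies.

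Finally, fix a $\G$-space $Y$. For each $\alpha$ such that $X_{f_\alpha}$ is isomorphic to $Y$, transport $(\pi,\tilde f_\alpha)$ to a point $(\pi_\alpha,q_\alpha)$ of the separable metric space $C(Y,X)\times C(Y)$. Let $\alpha\ne\beta$. If $\pi_\alpha\ne\pi_\beta$, then by equivariance their uniform distance is at least the expansivity constant of $X$. If $\pi_\alpha=\pi_\beta$, take an odd $n$ with $\alpha_n\ne\beta_n$. Evaluating at a point over $g_nx_0$ gives $\|q_\alpha-q_\beta\|=2$. So only countably many $\alpha$ occur, and (2) follows from Lemma~\ref{countable} as in the proof of Theorem~\ref{main}.
\end{proof}

\begin{examp}
For $d\ge2$, the action $SL(d,\Z)\car\mathbb T^d$ is expansive, because $SL(d,\Z)$ contains a hyperbolic matrix. It is essentially free for Haar measure, so it has a free recurrent point. By Theorem~\ref{manifold}, the algebra $C^*_r(\Z^d\rtimes SL(d,\Z))$ is the reduced crossed product of a continuum of actions of $SL(d,\Z)$ on $\mathbb T^d$, no two of which are continuously orbit equivalent.
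\end{examp}

\end{document}
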